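\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hU}{\hat{U}}
\newcommand{\env}{/\!/}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\rmax}{\operatorname{max}\nolimits}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

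\title{Moment maps for non-reductive quotients beyond the well-adapted range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=U\rtimes R$ be a complex linear algebraic group whose unipotent radical is graded by a central one-parameter subgroup $\lambda$ of $R$, and let $H$ act linearly on a nonsingular projective variety $X$. B\'erczi and Kirwan described $X\env H$ by a moment map when the linearisation is well-adapted and semistability coincides with stability. We find all the linearisations for which such a description exists for $\hU=U\rtimes\lambda(\CC^*)$: some Fubini--Study metric provides one if and only if the Hilbert--Mumford criterion holds. Apart from finitely many walls these linearisations form an interval, which can contain any number of chambers. Throughout this interval we prove finite generation and a Kempf--Ness theorem for $H$, allowing walls and strictly semistable points, and we compute the Betti numbers of $X\env\hU$. An example shows that the equivalence with the Hilbert--Mumford criterion is false for general $H$.
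\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the moment map description of non-reductive GIT quotients, due to B\'erczi and Kirwan \cite[Theorem 1.1]{BK}, extends when the linearisation is varied.

Let $H=U\rtimes R$ be a complex linear algebraic group with unipotent radical $U$. We assume that a central one-parameter subgroup $\lambda:\CC^*\to R$ acts on $\lieu=\Lie U$ with strictly positive weights, and write $\hU=U\rtimes\lambda(\CC^*)$. Fix a maximal compact subgroup $Q$ and a maximal torus $T$ of $R$. Let $H$ act on a nonsingular connected projective variety $X$, linearly with respect to a very ample line bundle $L$.

We regard sections of $L^k$ as functions on $L^*$. For a rational character $\chi$ of $H$, a \emph{$\chi$-invariant} is a section $f$ of some $L^k$, with $k>0$ sufficiently divisible, such that $f(hv)=\chi(h)^kf(v)$. These are the invariants of the twisted linearisation $L_\chi$. The semistable locus $X^{ss,H}_\chi$ is the union of their non-vanishing sets $X_f$, and $X\env_\chi H$ is the Proj of the algebra they form. As in \cite[\S4.1]{BK}, the stable locus $X^{s,H}_\chi$ is the union of those $X_f$ on which $H$ has closed orbits and finite stabilisers, and for which $X_f\to\Spec\OO(X_f)^U$ is a principal $U$-bundle. We call $\langle\chi,\lambda\rangle$ the \emph{level} of $\chi$, and identify rational characters of $\hU$ with their levels.

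A smooth $Q$-invariant Hermitian metric on $L$ will be recorded by the function $\varphi=\log\|\cdot\|$ on the nonzero vectors of $L^*$. Its moment map is
\[
\mu^H_\varphi:X\to\mathrm{Hom}_\RR(\lieh/\lieq,\RR),\qquad
\mu^H_\varphi(x)(a)=\frac{d}{dt}\Big|_{t=0}\varphi(\exp(ta)v),\quad 0\ne v\in L^*_x,
\]
where $\lieh=\Lie H$ and $\lieq=\Lie Q$. We write $\mu^H_\varphi=\chi$ for $\mu^H_\varphi=\mathrm{Re}\,d\chi$. The metric is \emph{Fubini--Study} if $\varphi=\frac1{2k}\log\sum|f_j|^2$ for a basis $(f_j)$ of some $H^0(X,L^k)$. In that case $\mu^H_\varphi$ is the real part of a constant multiple of the complex linear moment map of \cite{BK}, so the two have the same level sets.

Let $\omega_{\min}=\omega_0<\omega_1<\cdots$ be the weights of $\lambda$ on the fibres of $L^*$ over its fixed points. We call these numbers \emph{walls}, and the intervals between them \emph{chambers}. For $x\in X$ let $\omega_-(x)\le\omega_+(x)$ be the weights at the limits of $\lambda(s)x$ as $s\to0$ and $s\to\infty$. Put
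\[
X^0_\xi=\{\omega_-\le\xi\},\qquad X^-_\xi=\{\omega_+<\xi\},\qquad
X^{\HM}_\xi=\bigcap_{u\in U}uX^{ss,\lambda}_\xi=X^0_\xi\setminus UX^-_\xi .
\]
The set $X^0_\xi$ is open and $H$-invariant, and $X^-_\xi$ is closed and $R$-invariant. We always have $X^{s,\hU}_\xi\subseteq X^{ss,\hU}_\xi\subseteq X^{\HM}_\xi$. When $\xi$ lies in the first chamber $(\omega_0,\omega_1)$ the linearisation is called \emph{adapted}, and then $X^0_\xi$ and $X^-_\xi$ are the sets $X^0_{\min}$ and $Z_{\min}$ of \cite{BK}.

When $U$ is trivial, the Kempf--Ness theorem \cite{KN,Kirwan} identifies $X\env_\chi H$ with $(\mu^H_\varphi)^{-1}(\chi)/Q$ for every $\chi$. B\'erczi and Kirwan prove the same for graded $U$ under three assumptions. The first is
\begin{equation}\tag{$*$}\label{star}
\Stab_U(z)=\{e\}\quad\text{for all }z\in Z_{\min}.
\end{equation}
The second is that $R/\lambda(\CC^*)$ has no strictly semistable points on $Z_{\min}$. The third is that $\chi$ is \emph{well-adapted}: its level lies in $(\omega_{\min},\omega_{\min}+\epsilon)$, for an unspecified $\epsilon>0$ which depends on the metric.

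The algebraic theory is also confined to the first chamber. Finite generation is proved for well-adapted linearisations in \cite{BDHK,BDHK0}, and variation of GIT is studied for them in \cite{BJK}. The recent constructions of \cite{HHJ,CM} allow more general stabilisers and do not need small perturbations, but they are relative to the retraction $X^0_{\min}\to Z_{\min}$. If $U$ is the unipotent radical of a parabolic subgroup of a reductive group acting on $X$, then other levels can be treated by symplectic implosion \cite{GJS,KirwanImp}. K\"ahler quotients by unipotent groups are constructed from auxiliary reductive actions in \cite{GM}. We assume no such extension of the action.

Our first theorem says exactly when the conclusion of \cite[Theorem 1.1]{BK} can be achieved for $\hU$. It involves the following extension of \eqref{star} to an arbitrary level:
\begin{equation}\tag{$*_\xi$}\label{starxi}
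uX^-_\xi\cap X^-_\xi=\emptyset\quad\text{for all }u\in U\setminus\{e\}.
\end{equation}

\begin{theorem}[\textbf{Kempf--Ness is equivalent to Hilbert--Mumford}]\label{thm:A}
Let $\xi\in\QQ$ be any level with $X^{\HM}_\xi\ne\emptyset$. The following are equivalent.
\begin{enumerate}[(i)]
\item The Hilbert--Mumford criterion holds, in the form $X^{s,\hU}_\xi=X^{\HM}_\xi$.
\item The level $\xi$ is not a wall, \eqref{starxi} holds, and $L_\xi$ descends to an ample $\QQ$-line bundle on $X^{\HM}_\xi/\hU$. (The first two conditions make this quotient a compact complex orbifold.)
\item For some $\lambda(S^1)$-invariant Fubini--Study metric $\varphi$, the level $\xi$ is a regular value of $\mu^{\hU}_\varphi$, we have $X^{s,\hU}_\xi=X^{ss,\hU}_\xi=\hU(\mu^{\hU}_\varphi)^{-1}(\xi)$, and inclusion induces a diffeomorphism of orbifolds
\[(\mu^{\hU}_\varphi)^{-1}(\xi)/\lambda(S^1)\longrightarrow X\env_\xi\hU .\]
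\item For some smooth $\lambda(S^1)$-invariant metric $\varphi$, of any curvature, every point of $(\mu^{\hU}_\varphi)^{-1}(\xi)$ is stable.
\end{enumerate}
\end{theorem}

We call a rational level $\xi$ \emph{good} if $X^{\HM}_\xi\neq\emptyset$ and these conditions hold.

\begin{theorem}[\textbf{Moment map description of the GIT quotient}]\label{thm:B}
Good levels exist if and only if \eqref{star} holds and $UZ_{\min}\ne X^0_{\min}$. Assume this, and let $\xi^*$ be their supremum.
\begin{enumerate}[(a)]
\item The good levels are precisely the rational numbers in $(\omega_{\min},\xi^*)$ which are not walls.
\item For every $\eta<\xi^*$ there is one $Q$-invariant Fubini--Study metric whose moment map $\mu=\mu^H_\varphi$ has the following properties, for all rational characters $\chi$ of $H$ of level at most $\eta$.
\begin{enumerate}[(1)]
\item The algebra of $\chi$-invariants is finitely generated, and
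\[X^{ss,H}_\chi=\bigcap_{h\in H}hX^{ss,T}_\chi=\{x\in X:\overline{Hx}\cap\mu^{-1}(\chi)\ne\emptyset\}.\]
\item The orbits which meet $\mu^{-1}(\chi)$ are the closed orbits in $X^{ss,H}_\chi$, and inclusion induces a homeomorphism $\mu^{-1}(\chi)/Q\to X\env_\chi H$.
\item If $X^{ss,H}_\chi=X^{s,H}_\chi$, then $\chi$ is a regular value of $\mu$ and $X^{s,H}_\chi=H\mu^{-1}(\chi)$. The homeomorphism is then a diffeomorphism of orbifolds, and the reduced form is K\"ahler.
\end{enumerate}
\item Every $Q$-invariant metric of positive curvature satisfies (1)--(3) for some $\eta>\omega_{\min}$.
\end{enumerate}
\end{theorem}

Part (c) contains the theorem of B\'erczi and Kirwan. The main point is part (b), which replaces well-adaptedness by the bound $\xi^*$. By Theorem \ref{thm:A} this bound is optimal for $\hU$, and condition (ii) computes it without reference to a metric. It may lie inside the first chamber, or beyond any number of walls. The freedom to choose the metric cannot be dispensed with: there is an action for which, at each good level, some Fubini--Study metric fails. Examples are given in \S\ref{sec:examples}.

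One would like Theorem \ref{thm:A} to hold with $H$ in place of $\hU$. It does not.

\begin{theorem}[\textbf{Failure in higher rank}]\label{thm:C}
There is a linear action of a solvable group $H$ with internally graded unipotent radical on a nonsingular projective sevenfold $X$, and a character $\chi$, such that
\[X^{s,H}_\chi=X^{ss,H}_\chi=\bigcap_{h\in H}hX^{ss,T}_\chi\ne\emptyset,\]
but $(\mu^H_\varphi)^{-1}(\chi)$ contains an unstable point for every smooth $Q$-invariant metric $\varphi$.
\end{theorem}

For general $H$ the hypothesis of Theorem \ref{thm:B}(b) is sufficient, and we do not give a condition which is also necessary.

The paper is arranged as follows. In \S\ref{sec:metrics} we collect some facts about metrics. In \S\ref{sec:HM} we deduce \eqref{starxi} from the Hilbert--Mumford criterion, using the negative curvature of $\hU/\lambda(S^1)$, and we form the quotient by $U$. In \S\ref{sec:zero} we construct the Fubini--Study metric by degenerating a principal $U$-bundle to a product, and prove Theorems \ref{thm:A} and \ref{thm:B}. Betti numbers are computed in \S\ref{sec:betti}, and Theorem \ref{thm:C} is proved in \S\ref{sec:examples}.

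\section{Metrics and moment maps}\label{sec:metrics}

\subsection{Conventions}
A metric $\varphi$ is \emph{(semi)positive} if its curvature form $dd^c\varphi$ is. We write $\lambda_t=\lambda(e^t)$ and call $t\mapsto\lambda_tx$ the \emph{flow}. The restriction of the moment map to $\lieu$ is $\mu^U_\varphi$, and its component along the flow is $m_\varphi(x)=\frac{d}{dt}|_{t=0}\,\varphi(\lambda_tv)$.

If $\varphi$ is $Q$-invariant and semipositive and $a\in\lieq$, then $t\mapsto\varphi(\exp(ita)v)$ is convex. Its second derivative is positive where $\varphi$ is positive and the vector field of $a$ is nonzero. In particular $m_\varphi$ increases along the flow. We fix a $Q$-invariant Fubini--Study metric $\varphi_0$ on $L$, and write $m_0=m_{\varphi_0}$.

We denote by $\rmax_\epsilon(a,b)$ a regularised maximum. This is a smooth convex function, nondecreasing in each variable, which commutes with adding a constant to both variables and equals $\max(a,b)$ when $|a-b|\ge\epsilon$. Applied to two metrics it preserves (semi)positivity, and its moment map is pointwise a convex combination of the two moment maps.

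\subsection{Actions with a core}
Let $E$ be a complex manifold with commuting holomorphic actions of $\lambda(\CC^*)$ and $Q$ which agree on $\lambda(S^1)$. Suppose that they lift to a line bundle, again called $L$.

\begin{definition}
A compact invariant subset $E^-\subseteq E$ is a \emph{core} if, for each compact $K\subseteq E$ and each neighbourhood $O$ of $E^-$, we have $\lambda_tK\subseteq O$ for all $t\ll0$. A \emph{metric of height $\zeta$} is a $Q$-invariant positive metric $\phi$, defined on a $Q$-invariant open neighbourhood of $E^-$, such that $\{m_\phi\le\zeta\}$ is compact and $m_\phi<\zeta$ on $E^-$.
\end{definition}

\begin{lemma}\label{lem:core}
If $E^-$ is a core, then $\lambda(\CC^*)$ acts properly on $E\setminus E^-$ with compact quotient. There is a smooth $Q$-invariant function $\theta$ on $E\setminus E^-$ with $\theta(\lambda_tx)=\theta(x)+t$, and $e^\theta$ extends by zero to a proper continuous function on $E$.
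\end{lemma}

\begin{proof}
If $K\subseteq E$ and $K'\subseteq E\setminus E^-$ are compact, then $\lambda_{-t}K\cap K'=\emptyset$ for $t\gg0$. This gives properness, and shows that $\lambda_tK'$ leaves every compact set as $t\to+\infty$. Hence each flow line in $E\setminus E^-$ crosses the boundary of a fixed compact neighbourhood of $E^-$. So $E\setminus E^-$ is a principal $\RR$-bundle over a compact manifold. Trivialise it and average over $Q$ to obtain $\theta$. The last assertion holds because $\lambda_t\{\theta=0\}$ tends uniformly to $E^-$ as $t\to-\infty$, and to infinity as $t\to+\infty$.
\end{proof}

We shall use Baily's embedding theorem \cite{Baily}: a positive orbifold line bundle on a compact complex orbifold has a power which descends to a very ample line bundle on the underlying normal space.

\begin{lemma}[Reduction and truncation]\label{lem:trunc}
Let $\phi$ be a metric of height $\zeta$.
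\begin{enumerate}[(i)]
\item If $\zeta\in\QQ$, then $L_\zeta$ descends to an ample $\QQ$-line bundle on $(E\setminus E^-)/\lambda(\CC^*)$.
\item For each $\eta<\zeta$ there is a $Q$-invariant semipositive metric $\phi'$ on all of $E$ which equals $\phi$ near $\{m_\phi\le\eta\}$, has $m_{\phi'}>\eta$ off this set, and has $m_{\phi'}=\zeta$ off $\{m_\phi\le\zeta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $\Omega=\{m_\phi\le\zeta\}$ is a neighbourhood of $E^-$, and it is preserved by the backward flow because $m_\phi$ is monotonic. By Lemma \ref{lem:core}, each flow line in $E\setminus E^-$ therefore meets $\Sigma=\{m_\phi=\zeta\}$ exactly once, and it does so transversally. Define a metric $\bar\phi$ on $E\setminus E^-$ by $\bar\phi=\phi$ over $\Sigma$ and $\bar\phi(\lambda_tv)=\bar\phi(v)+\zeta t$. It is the pull-back of a metric on the orbifold bundle induced by $L_\zeta$.

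The function $\phi-\bar\phi$ and its derivative vanish along $\Sigma$, so the two curvature forms agree on $T\Sigma$. The maximal complex subspace of $T\Sigma$ is complementary to the $\CC^*$-orbit. Hence $\bar\phi$ is semipositive, and the metric on the quotient is positive. Baily's theorem gives (i).

By strict convexity along the flow, $\phi-\bar\phi$ is positive on $\Omega\setminus(\Sigma\cup E^-)$ and tends to $+\infty$ at $E^-$. Choose $\epsilon>0$ with $\phi-\bar\phi>4\epsilon$ on $\{m_\phi\le\eta\}\setminus E^-$. Put $\phi'=\rmax_\epsilon(\phi,\bar\phi+2\epsilon)$ on $\Omega\setminus E^-$. This equals $\phi$ near $E^-$ and $\bar\phi+2\epsilon$ near $\Sigma$, so it extends to $E$ with the properties in (ii).
\end{proof}

\subsection{Two positivity statements}
Both parts of the next lemma are standard; for the first compare \cite[Proposition 3.3]{DP}. They rest on one observation. Over a compact set, if a $(1,1)$-form $\alpha$ is semipositive and $\beta$ is positive on the kernel of $\alpha$, then $\alpha+\delta\beta$ is positive for small $\delta>0$.

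\begin{lemma}\label{lem:pos}
\begin{enumerate}[(i)]
\item If a line bundle on a complex manifold is ample on a compact analytic subset $A$, it has a positive metric near $A$.
\item An ample $\QQ$-line bundle on the space underlying a compact complex orbifold $M$ has a positive orbifold metric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sections of a power of the bundle which embed $A$ extend locally. They give local metrics which are positive on the Zariski tangent spaces of $A$. Patch these with a partition of unity $(\beta_j)$. Any two of them differ by a sum of terms $\mathrm{Re}(hg)$, with $h$ smooth and $g$ in the ideal of $A$. The Levi form of such a term vanishes on the Zariski tangent spaces, so the patched metric is still positive on them. Now add a large multiple of $\sum\beta_j|g_j|^2$, where the tuples $g_j$ generate the ideal locally. Along $A$, the Levi form of this function is semipositive, with kernel the Zariski tangent space.

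(ii) A power of the bundle is the pull-back of $\OO(1)$ by a finite map $\pi:M\to\PP^r$. The pulled back Fubini--Study form is semipositive with kernel $\ker d\pi$. The preimage of a small ball lies in a disjoint union of orbifold charts, so it carries a strictly plurisubharmonic function $\rho_j$. For a partition of unity $(\beta_j)$ on $\PP^r$, the Levi form of $\sum(\beta_j\circ\pi)\rho_j$ is positive on $\ker d\pi$. Add a small multiple of this function.
\end{proof}

\section{Non-reductive GIT at an arbitrary level}\label{sec:HM}

\subsection{The Hilbert--Mumford criterion and negative curvature}
Let $S=U\rtimes\lambda(\RR_{>0})$. By Heintze's theorem \cite{Heintze}, $S$ has a right-invariant Riemannian metric of strictly negative curvature. After conjugating by an element of $U$, we may assume that the generator of $\lambda$ is orthogonal to $\lieu$. The \emph{vertical lines} $t\mapsto\lambda_tu$ are then geodesics. They fill $S$ and are mutually asymptotic as $t\to-\infty$. Their other endpoints are therefore distinct, and make up the rest of the ideal boundary.

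We shall use the Morse lemma \cite[III.H.1.7 and III.H.3.1]{BH}: a quasi-geodesic segment or ray in $S$ lies within bounded Hausdorff distance of a geodesic one, with a bound depending only on the quasi-geodesic constants.

Note also that $\hU$ acts properly on $X^{s,\hU}_\xi$. On each stable set $X_f$ this holds because $X_f\to X_f/U$ is a principal bundle and $\CC^*$ acts with finite stabilisers on the affine variety $X_f/U$. If $x_j\to x\in X_f$ and $h_jx_j\to y\in X_{f'}$, with $f$ and $f'$ of equal degree, then invariance of $f/f'$ shows that $y\in X_f$. So the general case reduces to that of one $X_f$.

\begin{proposition}\label{prop:hyp}
Suppose that $X^{\HM}_\xi\ne\emptyset$, and that condition (i) or condition (iv) of Theorem \ref{thm:A} holds. Then (i) and \eqref{starxi} hold, and $X^{s,\hU}_\xi/\hU$ is compact.
\end{proposition}

\begin{proof}
Write $X^s=X^{s,\hU}_\xi$. Let $\varphi$ be the metric in (iv), or $\varphi_0$ if (i) is assumed. For $x=[v]\in X$ define the Kempf--Ness function on $S$ by
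\[F_x(\lambda_tu)=\varphi(\lambda_tuv)-\varphi(v)-\xi t .\]
It satisfies $F_x(hg)=F_{gx}(h)+F_x(g)$. Since $X$ is compact, it is $K$-Lipschitz with $K$ independent of $x$. As $\varphi-\varphi_0$ is bounded, $F_x$ is bounded below on the vertical line through $u$ if and only if $ux\in X^{ss,\lambda}_\xi$.

Let $C$ be the compact set of points $x$ with $F_x\ge0$ on $S$. It lies in $X^{\HM}_\xi$ and in $(\mu^{\hU}_\varphi)^{-1}(\xi)$, so under either hypothesis $C\subseteq X^s$. Choose a compact neighbourhood $C'\subseteq X^s$ of $C$. By compactness there are a finite set $G\subseteq S$ and $c>0$ such that every $x\notin C'$ has $F_x(g)\le-c$ for some $g\in G$.

Starting from any $g_0\in S$, we can thus choose $g_{i+1}\in Gg_i$ with $F_x(g_{i+1})\le F_x(g_i)-c$, stopping when $g_ix\in C'$. With $D=\max_{g\in G}d(g,e)$ we have
\[\frac cK|i-j|\le d(g_i,g_j)\le D|i-j| .\]
So these \emph{descending sequences} are quasi-geodesics with uniform constants.

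If $x\notin X^s$, a descending sequence never stops. It stays within bounded distance of a vertical half-line, on which $F_x$ is then unbounded below. Hence $x\notin X^{\HM}_\xi$, which proves (i). If $x\in X^s$, an invariant which is nonzero at $x$ bounds $F_x$ below, so every descending sequence stops. Thus $X^s=SC'$, and the quotient is compact.

Now let $x\in X^s$ and $p_1,p_2\in S$. The descending sequences from $p_1$ and $p_2$ end in $\{g:gx\in C'\}$. By properness, the diameter of this set is bounded independently of $x$. By the Morse lemma and the thinness of triangles, the geodesic segment $[p_1,p_2]$ lies within a uniform distance of the union of the two sequences. Therefore
\begin{equation}\label{qc}
F_x\le\max\{F_x(p_1),F_x(p_2)\}+c'\quad\text{on }[p_1,p_2],
\end{equation}
with $c'$ independent of $x$, $p_1$ and $p_2$. Since $X^s=X^{\HM}_\xi$ is nonempty it is dense, and \eqref{qc} holds for all $x\in X$ by continuity.

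Suppose that $x$ and $ux$ lie in $X^-_\xi$, with $u\ne e$. Take $p_1=\lambda_t$ and $p_2=\lambda_tu$, and let $t\to+\infty$. The right side of \eqref{qc} tends to $-\infty$. But $p_1$ and $p_2$ converge to distinct ideal points, so the segments all meet a fixed compact set. This contradiction proves \eqref{starxi}.
\end{proof}

\subsection{The quotient by $U$}\label{sec:N}
From here until the end of \S\ref{sec:KN} we fix a chamber in which \eqref{starxi} holds, and all levels called $\xi$, $\zeta$ or $\zeta_1$ lie in it. The sets $X^0=X^0_\xi$ and $X^-=X^-_\xi$ depend only on the chamber.

The set $X^-$ is a core of $X^0$. Indeed, in the embedding defined by $L$, write $v=v_-+v_+$ according to whether the weight is less than $\xi$ or not. Then $X^0=\{v_-\ne0\}$ and $X^-=\{v_+=0\}$, and $\|v_+\|/\|v_-\|$ decays exponentially under the backward flow. Fix a $Q$-invariant Hermitian norm on $\lieu$.

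\begin{lemma}\label{lem:N}
The group $U$ acts freely and properly on $X^0$. Let $q:X^0\to N=X^0/U$ be the resulting holomorphic principal bundle. Then $N^-=q(X^-)$ is a core of $N$, the line bundle $L$ descends to $N$ and is ample on $N^-$, and $q$ has a smooth $Q$-equivariant section.
\end{lemma}

\begin{proof}
Suppose that $x_j$ and $u_jx_j$ stay in a compact subset of $X^0$ while $u_j\to\infty$. Choose $t_j\to-\infty$ so that $u_j'=\lambda_{t_j}u_j\lambda_{-t_j}$ has $\|\log u'_j\|=1$. Along a subsequence, $\lambda_{t_j}x_j$ and $u_j'\lambda_{t_j}x_j=\lambda_{t_j}u_jx_j$ converge to points of $X^-$, and $u'_j$ converges to an element other than $e$. This contradicts \eqref{starxi}. So the action is proper. It is free because $U$ has no nontrivial compact subgroup.

Every compact subset of $N$ is the image of a compact subset of $X^0$, so $N^-$ is a core. The map $X^-\to N^-$ is a holomorphic bijection from a projective variety onto a compact analytic set. So $N^-$ is a Moishezon space, on which $L$ has positive degree on every subvariety. It is ample by the Nakai--Moishezon criterion \cite[Theorem 3.11]{Kollar}.

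If $U$ is abelian, a partition of unity and averaging over $Q$ give an equivariant section. In general, apply this to $U/[U,U]$ to reduce the structure group equivariantly to $[U,U]$, and repeat.
\end{proof}

By Lemma \ref{lem:core}, $X^{\HM}_\xi/\hU=(N\setminus N^-)/\lambda(\CC^*)$ is a compact complex orbifold. The fixed points of $\lambda$ in $N$ are the images of those in $X^-$, since a fixed point $q(x)$ equals $q(\lim_{t\to-\infty}\lambda_tx)$. Flow lines in $X^-$ and $N^-$ converge to fixed points. Hence, for any positive $Q$-invariant metric $\phi$ defined near either core, $m_\phi$ is bounded on that core by the lower wall $\omega'$ of the chamber.

\begin{proposition}\label{prop:height}
If $\xi$ satisfies condition (ii) of Theorem \ref{thm:A}, then $N$ has a metric of height $\xi+\epsilon$ for some $\epsilon>0$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:pos}(ii) gives a positive metric on the descent of $L_\xi$. Let $\psi_1$ be its pull-back to $N\setminus N^-$, averaged over $Q$. Then $m_{\psi_1}=\xi$. Take $\theta$ as in Lemma \ref{lem:core} and put $\psi_2=\psi_1+2\epsilon\sqrt{1+\theta^2}$. Writing $b(\theta)=2\epsilon\theta/\sqrt{1+\theta^2}$, we have
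\[m_{\psi_2}=\xi+b(\theta),\qquad dd^c\psi_2=dd^c\psi_1+b(\theta)\,dd^c\theta+b'(\theta)\,d\theta\wedge d^c\theta .\]
The form $dd^c\theta$ descends to the compact quotient, and $|b|<2\epsilon$. So for small $\epsilon$ the sum of the first two terms is semipositive, with kernel the orbit direction. The last term is semipositive and is positive in that direction. Thus $\psi_2$ is positive. We also require $\omega'<\xi-3\epsilon$.

By Lemmas \ref{lem:pos}(i) and \ref{lem:N} there is a positive $Q$-invariant metric $\psi_0$ near $N^-$. For some $c$ it is defined near $N^-\cup\{\theta\le c\}$, and satisfies $m_{\psi_0}\le\xi-3\epsilon$ there. On this set $\psi_2-\psi_0$ increases along the flow at rate at least $\epsilon$, so it tends to $-\infty$ at $N^-$.

For large $C$, the metric $\rmax_1(\psi_2,\psi_0-C)$ equals $\psi_2$ near $\{\theta=c\}$ and $\psi_0-C$ near $N^-$. It therefore extends to a positive metric $\psi$ on $N$. Since $m_\psi\to\xi+2\epsilon$ at infinity, $\psi$ has height $\xi+\epsilon$.
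\end{proof}

\section{Zero loci for moment maps}\label{sec:zero}

\subsection{Reducible metrics}

\begin{definition}\label{def:red}
A $Q$-invariant metric $\varphi$ on $X$ is \emph{$\zeta$-reducible} if there are a $Q$-invariant open neighbourhood $O$ of $N^-$ and a smooth $Q$-equivariant section $\sigma:O\to X^0$ of $q$ such that
\begin{enumerate}[(i)]
\item each $\sigma(n)$ is a nondegenerate critical point of $\varphi$ along its $U$-orbit;
\item $\sigma(O)$ contains the compact set $D=\{x\in X:\mu^U_\varphi(x)=0,\ m_\varphi(x)\le\zeta\}$;
\item the metric $\psi=\sigma^*\varphi$ on $O$ is positive.
\end{enumerate}
\end{definition}

In this situation $\varphi-q^*\psi$ and its derivative vanish along $\sigma(O)$. So $\sigma^*dd^c\varphi=dd^c\psi$, and $\mu^R_\varphi\circ\sigma=\mu^R_\psi$. It follows that $\psi$ has height $\zeta$, and that
\begin{equation}\label{stages}
(\mu^H_\varphi)^{-1}(\chi)=\sigma\big((\mu^R_\psi)^{-1}(\chi)\big)\quad\text{whenever }\langle\chi,\lambda\rangle\le\zeta .
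\end{equation}

\begin{lemma}\label{lem:open}
Being $\zeta$-reducible is an open condition on $Q$-invariant metrics in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Shrink $O$ to a relatively compact invariant neighbourhood of $q(D)\supseteq N^-$. By the implicit function theorem there is an invariant tubular neighbourhood $W\subseteq q^{-1}(O)$ of $\sigma(O)$ with the following property. For every invariant $\tilde\varphi$ close to $\varphi$, the zeros of $\mu^U_{\tilde\varphi}$ in $W$ form a section $\tilde\sigma$ close to $\sigma$. This section is equivariant by uniqueness, and satisfies (i) and (iii). As $X\setminus W$ is compact and misses $D$, condition (ii) also persists.
\end{proof}

The next proposition is a version of the local slice theorem of \cite[\S5.3]{BK}.

\begin{proposition}\label{prop:first}
If \eqref{star} holds, then \eqref{starxi} holds in the first chamber, and every positive $Q$-invariant metric $\varphi$ is $\zeta$-reducible for all $\zeta>\omega_{\min}$ close enough to $\omega_{\min}$.
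\end{proposition}

\begin{proof}
If $z$ and $uz$ lie in $Z_{\min}$, then $uz=\lim_{t\to-\infty}\lambda_tuz=z$, so $u=e$.

At $z\in Z_{\min}$ choose $\lambda(S^1)$-equivariant holomorphic coordinates $(n,y)$ in which $q$ is the projection to $n$, and an equivariant holomorphic frame of $L^*$ pulled back from $N$. In this frame $\varphi$ is an $S^1$-invariant function. The coordinates $n$ have weights $\ge0$, and the coordinates $y$ have weights $>0$. Hence its Taylor polynomial of degree two is $\mathrm{Re}\,P(n)+\mathcal H(n,y)$, with $P$ holomorphic and $\mathcal H$ a positive definite Hermitian form.

So $z$ is a nondegenerate critical point along its $U$-orbit, and near $z$ the zeros of $\mu^U_\varphi$ form a section $\sigma$. The Taylor polynomial of $\sigma^*\varphi$ is $\mathrm{Re}\,P(n)+\min_y\mathcal H(n,y)$, so $\sigma^*\varphi$ is positive near $q(z)$. Since $q$ is injective on the compact set $Z_{\min}$, these local sections glue near $N^-$. Finally, $\{m_\varphi\le\zeta\}$ shrinks to $Z_{\min}$ as $\zeta$ decreases to $\omega_{\min}$.
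\end{proof}

\subsection{Construction of the Fubini--Study metric}
The rescaling in the next proof plays the part that Popov's contraction \cite{Popov} plays for reductive actions. We shall also use the theorem of Tian and Zelditch \cite{Tian,Zelditch}: a positive metric on $L$ is the $C^\infty$ limit of the Fubini--Study metrics defined by $L^2$-orthonormal bases of $H^0(X,L^k)$. These are $Q$-invariant if the given metric is.

\begin{proposition}\label{prop:lift}
If $N$ has a metric $\psi$ of height $\xi$, then for every $\zeta<\xi$ in the chamber there is a $\zeta$-reducible Fubini--Study metric on $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: degeneration to a product.} Let $O$ be the domain of $\psi$, and let $\sigma$ be the section from Lemma \ref{lem:N}. Define $\tau:X^0\to U$ by $x=\tau(x)\sigma(q(x))$. Put $\delta_r(u)=\lambda_{-r}u\lambda_r$ and $\rho(u)=\frac12\|\log u\|^2$. Consider the $Q$-invariant metric
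\[\varphi_r=q^*\psi+\rho\circ\delta_r\circ\tau\quad\text{on }q^{-1}(O).\]
The diffeomorphism $\Phi_r=(q,\delta_r\circ\tau):X^0\to N\times U$ carries $\varphi_r$ to the fixed metric $\psi+\rho$. It carries the complex structure and the flow to structures which depend on $r$. We claim that, as $r\to+\infty$, these converge smoothly on compact sets to the product complex structure and the diagonal flow $(\lambda_tn,\lambda_tu\lambda_{-t})$.

To see this, write a local holomorphic section of $q$ as $n\mapsto c(n)\sigma(n)$, with $c$ smooth. Then $(n,\,u\,\delta_r(c(n))^{-1})$ are holomorphic coordinates for the transported structure. Similarly, write $\lambda_t\sigma(n)=b(t,n)\sigma(\lambda_tn)$. The transported flow is
\[(n,u)\mapsto\big(\lambda_tn,\ \lambda_tu\lambda_{-t}\,\delta_r(b(t,n))\big).\]
Because $\lambda$ grades $U$, the maps $\delta_r\circ c$ and $\delta_r\circ b$ converge smoothly to $e$ on compact sets. This proves the claim.

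For the product structure $\psi+\rho$ is positive, and its moment map for the diagonal flow is
\[m_\infty(n,u)=m_\psi(n)+\sum_{d>0}d\,\|(\log u)_d\|^2,\]
where the subscript denotes the component of weight $d$. The set $\Omega=\{m_\infty\le\xi\}$ is compact. Choose $\zeta_1\in(\zeta,\xi)$. For large $r$, the metric $\varphi_r$ is positive on $\Phi_r^{-1}(\Omega)$, and $m_{\varphi_r}>\zeta_1$ on $\Phi_r^{-1}\{m_\infty=\xi\}$. Moreover $O'=\Phi_r^{-1}\{m_\infty<\xi\}$ contains $X^-$, because $m_\psi\le\omega'$ on $N^-$ and $\delta_r\circ\tau\to e$ uniformly on $X^-$. Fix such an $r$. Then $\varphi_r|_{O'}$ is a metric of height $\zeta_1$ on $X^0$.

\emph{Step 2: extension to $X$.} Let $A=\{x\in O':m_{\varphi_r}(x)\le\zeta\}$. Lemma \ref{lem:trunc}(ii) gives a semipositive metric $\varphi'$ on $X^0$ which equals $\varphi_r$ near $A$, has $m_{\varphi'}>\zeta$ off $A$, and has $m_{\varphi'}=\zeta_1$ off a compact set $K\subseteq X^0$. Enlarge $K$ to contain $\{m_0\le\xi\}$.

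Off $K$, the function $\varphi_0-\varphi'$ increases along the flow at rate at least $\xi-\zeta_1$. By Lemma \ref{lem:core} it tends to $+\infty$ at $X\setminus X^0$. So for large $C$ the metric $\varphi''=\rmax_1(\varphi',\varphi_0-C)$ equals $\varphi'$ near $K$ and $\varphi_0-C$ near $X\setminus X^0$. It is a smooth $Q$-invariant semipositive metric on $X$, and $m_{\varphi''}>\zeta$ off $A$.

The only critical point of $\rho$ is the nondegenerate minimum at $e$. So the zeros of $\mu^U_{\varphi''}$ in $A$ form the set $\sigma(\{m_\psi\le\zeta\})$. Near this set $\varphi''=\varphi_r$, and $\sigma^*\varphi_r=\psi$. Hence $\varphi''$ is $\zeta$-reducible.

\emph{Step 3: approximation.} The positive metrics $(1-\delta)\varphi''+\delta\varphi_0$ converge to $\varphi''$ as $\delta\to0$, and each of them is a limit of $Q$-invariant Fubini--Study metrics. Apply Lemma \ref{lem:open}.
\end{proof}

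\subsection{The Kempf--Ness theorem}\label{sec:KN}
We compactify $N$ by a K\"ahler cut \cite{Lerman,BGL}. A section $f$ has \emph{weight} $w$ if $f(\lambda(s)v)=s^wf(v)$.

\begin{proposition}\label{prop:cut}
Suppose that $N\ne N^-$ and that $N$ has a metric $\psi$ of rational height $\zeta$. Then $N$ is a dense open subset of a normal projective $R$-variety $\bar N$, on which $L$ extends to an ample $\QQ$-line bundle, and for sufficiently divisible $k$
\begin{equation}\label{sections}
H^0(\bar N,L^k)=\bigoplus_{w\le k\zeta}H^0(X,L^k)^U_w .
\end{equation}
The boundary $\bar N\setminus N$ is fixed by $\lambda$ with weight $\zeta$. The sections of weight $k\zeta$ have no common zero on $N\setminus N^-$, and $q$ is an algebraic principal bundle.
\end{proposition}

\begin{proof}
Let $\CC^*$ act diagonally on $E=N\times\CC$, with weight one on $\CC$. Then $E^-=N^-\times\{0\}$ is a core, and $\psi+\frac12|z|^2$ has height $\zeta$. By Lemma \ref{lem:trunc}(i), applied with $S^1$ in place of $Q$, the bundle $L_\zeta$ descends to an ample $\QQ$-line bundle on $\bar N=(E\setminus E^-)/\CC^*$. The locus $z\ne0$ in $\bar N$ is $N$. The locus $z=0$ is $(N\setminus N^-)/\CC^*$, and it is fixed with weight $\zeta$ by the action of $\lambda$ on the first factor.

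A section of $L^k$ on $\bar N$ has a Laurent expansion $\sum f_jz^j$, where $f_j$ is a holomorphic section on $N$ of weight $k\zeta-j$. Since $N\setminus N^-$ is nonempty, $f_j=0$ for $j<0$. View $f_j$ as a $U$-invariant section on $X^0$. Its $\varphi_0$-norm is nonincreasing along the flow where $m_0\ge\zeta$, so it is bounded by its maximum on the compact set $\{m_0\le\zeta\}\subseteq X^0$. By the Riemann extension theorem $f_j$ extends to $X$. Conversely, each summand in \eqref{sections} gives a section on $\bar N$. This proves \eqref{sections}, which also shows that $R$ acts algebraically and that $q$ is a morphism.

Along $z=0$ only $f_0$ survives, so base point freeness gives the assertion about weight $k\zeta$. Finally, $q$ is smooth and surjective, and $U\times X^0\to X^0\times_NX^0$ is a bijective morphism of nonsingular varieties, hence an isomorphism.
\end{proof}

\begin{proposition}\label{prop:KN}
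Suppose that $N\ne N^-$ and that $\varphi$ is $\zeta$-reducible, with $\zeta\in\QQ$. Then statements (1)--(3) of Theorem \ref{thm:B}(b) hold for all $\chi$ of level less than $\zeta$. Moreover, every rational number in $(\omega_{\min},\zeta)$ which is not a wall has nonempty stable locus for $\hU$, equal to its semistable locus.
\end{proposition}

\begin{proof}
\emph{Invariants.} By \eqref{sections}, the $\chi$-invariants of $H$ on $X$ are the $\chi$-invariants of $R$ on $\bar N$. So they form a finitely generated algebra, and $X\env_\chi H=\bar N\env_\chi R$. Such an invariant $f$ has weight less than $k\zeta$, so it vanishes on $X\setminus X^0$ and on $\bar N\setminus N$. Thus $X_f=q^{-1}(\bar N_f)$ is a principal $U$-bundle over the affine variety $\bar N_f\subseteq N$. It follows that
\[X^{ss,H}_\chi=q^{-1}(\bar N^{ss,R}_\chi),\qquad X^{s,H}_\chi=q^{-1}(\bar N^{s,R}_\chi).\]
The weights at the $\lambda$-fixed points of the irreducible variety $\bar N$ are $\zeta$ and the walls below $\zeta$. Taking $H=\hU$ gives the last assertion of the proposition.

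\emph{The Hilbert--Mumford criterion.} Let $x\notin X^{ss,H}_\chi$. We must find a $T$-unstable point in $Hx$. If $x\notin X^0$, then $\lambda$ destabilises $x$. Otherwise let $n=q(x)$. After translating by $R$, there is a one-parameter subgroup $\nu$ of $T$ with $\langle\alpha,\nu\rangle>\langle\chi,\nu\rangle$ for all weights $\alpha$ of the nonzero coordinates of $n\in\bar N$. Here the weights are divided by the degree $k$ of the embedding.

All these weights have level at most $\zeta$, and at least one has smaller level, because $n\in N$. Let $c\ge0$ be the least rational number such that the minimum of $\langle\alpha,\nu+c\lambda\rangle$ is attained at a weight of level less than $\zeta$. This minimum is $\min\langle\alpha,\nu\rangle+c\zeta$, which exceeds $\langle\chi,\nu+c\lambda\rangle$. Replacing $\nu$ by a multiple of $\nu+c\lambda$, we may therefore assume that $n_0=\lim_{s\to0}\nu(s)n$ lies in $N$.

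Pull back $q$ along the resulting map $\mathbb A^1\to N$. This principal bundle has a $\CC^*$-equivariant section, by the induction used in Lemma \ref{lem:N}, with linear reductivity in place of averaging. So for some $u\in U$ the limit of $\nu(s)ux$ lies over $n_0$, and $\nu$ destabilises $ux$. This proves the first equality in (1), the other inclusion being clear.

\emph{The zero locus.} Let $\psi$ be as in Definition \ref{def:red}, and truncate it by Lemma \ref{lem:trunc}(ii) with $\eta=\langle\chi,\lambda\rangle$. We obtain a semipositive metric on $N$, still called $\psi$. The set $P=(\mu^R_\psi)^{-1}(\chi)$ is unchanged, and $\psi$ is positive near it.

The difference between $\psi$ and a Fubini--Study metric of $\bar N$ is bounded on $N$. Indeed, along the forward flow from the compact hypersurface $\Sigma$ of Lemma \ref{lem:trunc}, both equal $\zeta t+O(1)$. For the Fubini--Study metric this holds because the sections of weight $k\zeta$ have no common zero on $\Sigma$.

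We can now apply the argument of Kempf and Ness \cite{KN}. Replace $L$ by a power and twist by $\chi$, and let $v$ be a nonzero vector over $n\in N$ in the affine cone of $\bar N$.
\begin{itemize}
\item If $Rv$ is closed, then $\psi$ attains a minimum on it, so $Rn$ meets $P$.
\item Suppose that $n$ and $\exp(ia)n$ lie in $P$, with $a\in\lieq$. The convex function $\psi(\exp(ita)v)$ has derivative zero at $t=0$ and $t=1$, so it is constant on $[0,1]$, and $a$ fixes $n$. Since $R=Q\exp(i\lieq)$, each $R$-orbit meets $P$ in at most one $Q$-orbit.
\item Suppose that $n\in P$ and $Rv$ is not closed. By the Hilbert--Mumford theorem \cite{Birkes,KN}, there is a one-parameter subgroup $\nu$ with $\nu(S^1)\subseteq Q$ such that $\lim_{s\to0}\nu(s)v$ exists and is not in $Rv$. On $t\le0$ the function $\psi(\nu(e^t)v)$ is convex and bounded above, with derivative zero at $0$. So it is constant, and $\nu$ fixes $v$. This is a contradiction.
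\end{itemize}
Hence $P$ meets exactly the closed orbits in $\bar N^{ss,R}_\chi$, each in one $Q$-orbit. The map $P/Q\to\bar N\env_\chi R$ is a continuous bijection from a compact space to a Hausdorff space, so it is a homeomorphism. Since $q$ is open, $\overline{Hx}\cap X^0=q^{-1}(\overline{Rq(x)})$ for $x\in X^0$. Together with \eqref{stages}, this gives (2) and the second equality in (1).

If all semistable points are stable, then $R$ has finite stabilisers on $P$, so $\chi$ is a regular value of $\mu^R_\psi$. By Definition \ref{def:red}(i), $\mu^U_\varphi$ is a submersion along $\sigma(O)$, with zero set $\sigma(O)$ locally. So $\chi$ is a regular value of $\mu^H_\varphi$. The map $R\times_QP\to\bar N^{s,R}_\chi$ is a local diffeomorphism by positivity of $\psi$, and it is bijective by the points above. Thus $P/Q\to X\env_\chi H$ is a diffeomorphism of orbifolds. As $\sigma^*dd^c\varphi=dd^c\psi$, the reduced form is the K\"ahler reduction of $dd^c\psi$. This proves (3).
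\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (iii) implies (iv), and (iv) implies (i) by Proposition \ref{prop:hyp}.

Assume (i). A fixed point of weight $\xi$ would lie in $X^{\HM}_\xi$ without being stable, so $\xi$ is not a wall. By Proposition \ref{prop:hyp}, condition \eqref{starxi} holds and $M=X^{\HM}_\xi/\hU$ is compact. Cover the stable locus by finitely many stable sets $X_f$, with the invariants $f$ of equal degree. These invariants define a holomorphic map from $M$ to a projective space. Each fibre is a compact analytic subset of some $X_f/\hU$, on which regular functions separate points. So the map is finite, and (ii) follows.

Assume (ii). Then $N\ne N^-$, because $X^{\HM}_\xi\ne\emptyset$. Propositions \ref{prop:height} and \ref{prop:lift} give a $Q$-invariant Fubini--Study metric which is $\zeta$-reducible for some rational $\zeta>\xi$. Proposition \ref{prop:KN}, applied to $\hU$, gives (iii).
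\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\xi$ is good, then \eqref{starxi} implies \eqref{star}. The nonempty open set $X^{\HM}_\xi$ meets $X^0_{\min}$ and misses $UZ_{\min}$, so $UZ_{\min}\ne X^0_{\min}$. Conversely, under these two conditions Propositions \ref{prop:first} and \ref{prop:KN} prove (c), and show that all rational levels just above $\omega_{\min}$ satisfy Theorem \ref{thm:A}(iv).

We have just seen that for every good $\xi$ there is a $Q$-invariant $\zeta$-reducible Fubini--Study metric with $\zeta>\xi$. By Proposition \ref{prop:KN}, all rational numbers in $(\omega_{\min},\zeta)$ other than walls are then good. Good levels exceed $\omega_{\min}$ and are not walls, so (a) follows. For (b), apply Proposition \ref{prop:KN} to the metric obtained from a good level $\xi>\eta$.
\end{proof}

\section{Betti numbers}\label{sec:betti}

For a component $F$ of the fixed locus of $\lambda$, let $\omega(F)$ be its weight. Let $n_+(F)$ and $n_-(F)$ be the ranks of the positive and negative weight parts of its normal bundle in $X$. In the first chamber the following formula is the one for $\hU$ in \cite[Theorem 1.2]{BK}.

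\begin{corollary}[\textbf{Betti numbers}]
For every good level $\xi$, the rational Poincar\'e polynomial of the quotient is
\[
P_t(X\env_\xi\hU)=\sum_{\omega(F)<\xi}P_t(F)\,\frac{t^{2n_-(F)}-t^{2(n_+(F)-\dim U)}}{1-t^2}.
\]
\end{corollary}

\begin{proof}
The variety $N$ is nonsingular and quasi-projective. Its fixed components are the isomorphic images of the components $F$ with $\omega(F)<\xi$. Their normal bundles are those in $X$ modulo $\lieu$, which has positive weights.

We use two Bia{\l}ynicki-Birula stratifications of $N$. The first is by the limit as $t\to-\infty$, and the stratum of $F$ has codimension $n_-(F)$. The second has open stratum $N\setminus N^-$, and divides $N^-$ by the limit as $t\to+\infty$; here the stratum of $F$ has codimension $n_+(F)-\dim U$. In both cases the stratum of $F$ retracts onto $F$, and the normal weights are nonzero. So both stratifications are $S^1$-equivariantly perfect \cite[\S2]{Kirwan}. Equate the two expressions for $P^{S^1}_t(N)$, and use $P_t^{S^1}(N\setminus N^-)=P_t(X\env_\xi\hU)$.
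\end{proof}

\section{Why are the hypotheses needed?}\label{sec:examples}

\subsection{The level and the metric}

\begin{example}[Adaptedness is not sufficient]\label{ex:P3}
Let $B$ be the group of upper triangular matrices in $\mathrm{SL}(2,\CC)$, with $\lambda(s)=\mathrm{diag}(s,s^{-1})$. It acts by left multiplication on the space $\PP^3$ of $2\times2$ matrices with rows $a,b$, by $(a,b)\mapsto(sa+ub,s^{-1}b)$. Take $L=\OO(1)$. The only chamber is $(-1,1)$, and \eqref{star} holds. In this chamber $X^{\HM}_\xi=\{\det\ne0\}$, with quotient map $[b]\in\PP^1$, and $L_\xi$ descends to $\OO(-\xi)$. So $\xi^*=0$.
\end{example}

\begin{example}[Adaptedness is not necessary]\label{ex:binary}
Let $X=\PP^n$, with $n\ge3$, be the space of binary forms $f(y)=\sum a_jy^{n-j}$. Let $U=\CC$ translate $y$, and let $\lambda$ act on $a_j$ with weight $j$. The walls are $0,1,\dots,n$. The set $X^-_\xi$ consists of the forms with a root of multiplicity greater than $n-\xi$ at $0$, so \eqref{starxi} holds for $\xi<n/2$. For non-integral $\xi\in(0,n/2)$, the quotient $X^{\HM}_\xi/\hU$ is the classical quotient of $\PP^n\times\PP^1$ by $\mathrm{SL}(2,\CC)$ with respect to $\OO(1,n-2\xi)$. For $\xi>n/2$ there are no invariants. So $\xi^*=n/2$.
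\end{example}

\begin{example}[The metric must be chosen]
Take $n=3$ in Example \ref{ex:binary}, and fix any $\xi\in(0,3/2)$. Let
\[\varphi_c=\tfrac12\log(|a_0|^2+c|a_1|^2+c|a_2|^2+|a_3|^2).\]
Let $f$ be a monic cubic with distinct roots and trivial stabiliser. As $c$ decreases to $0$, the function $G_c(u)=\min_t(\varphi_c(\lambda_tuf)-\xi t)$ decreases to $\frac\xi3\log|f(u)|$ plus a constant. For small $c>0$ it therefore has a local minimum near each root of $f$. So the orbit of $f$ meets $(\mu^{\hU}_{\varphi_c})^{-1}(\xi)$ in at least three $\lambda(S^1)$-orbits.
\end{example}

\subsection{Proof of Theorem \ref{thm:C}}
The idea is to use the negative line bundles of Example \ref{ex:P3} to realise a non-convex Kempf--Ness function on a toric variety.

On a projective toric variety, the \emph{support function} of a linearised $\QQ$-line bundle is $w\mapsto\lim_{t\to+\infty}t^{-1}\varphi(e^{tw}v)$, for $v$ over the open orbit. It is piecewise linear, and it is convex exactly when the bundle is nef. Let the \emph{orbit of $w$} be the one containing the limit of $e^{tw}$ as $t\to+\infty$. For $v$ over the orbit of $w$, the corresponding slope in a direction $\nu$ is the directional derivative of the support function at $w$ along $\nu$.

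\emph{The toric variety.} Consider
\[F(x,y,z)=\big|\,|x|+|y|-z\,\big|-x/2 .\]
On each plane $z=\text{constant}$ it has a unique local minimum, which is strict and global. For $z\le0$ this is clear, and the minimum is at $x=y=0$. For $z=1$, the function can be decreased at any point off the square $|x|+|y|=1$ by moving towards the square, and on the square by moving along it towards $(1,0)$. Thus the minima for $z=\pm1$ are
\[w_+=(1,0,1),\quad F(w_+)=-\tfrac12,\qquad w_-=(0,0,-1),\quad F(w_-)=1 .\]
At $w_0=(0,0,1)$ all horizontal directional derivatives are negative. The function $F+|x|+|y|=\max(2|x|+2|y|-z,z)-x/2$ is convex.

Choose a nonsingular projective toric threefold $Y$ on whose cones $F$, $|x|$ and $|y|$ are linear. The coordinates $x$ and $y$ give a morphism $\pi=(\pi_1,\pi_2):Y\to\PP^1\times\PP^1$. Let $L'$ be the $\QQ$-line bundle whose support function $F'$ is $F$ plus a small positive rational multiple of an ample support function. Then $L'\otimes\pi^*\OO(4,4)$ is ample. The properties of minima and horizontal derivatives listed above involve finitely many strict inequalities, so they hold for $F'$. Also $F'(w_+)+F'(w_-)>0$.

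Let $T'=(\CC^*)^2$ be the subtorus given by $z=0$, and let $Y^\circ$ be the union of the open orbit and the orbits of $w_\pm$. It is a principal $T'$-bundle over $\PP^1$. The linear functions $F'(w_+)z$ and $-F'(w_-)z$ are bounded above by $F'$, with equality only on the rays of $w_+$ and $w_-$ respectively. So they define $T'$-invariant sections of a power of $L'$, whose non-vanishing sets are the two affine charts of $Y^\circ$. Every point outside $Y^\circ$ has negative slope along some one-parameter subgroup of $T'$.

\emph{The action.} Let $X\subseteq\PP^3\times\PP^3\times Y$ consist of the triples $(A_1,A_2,p)$ such that the second row $b_i$ of $A_i$ lies in the line $\pi_i(p)$. This is a $\PP^2\times\PP^2$-bundle over $Y$. Let $H=B\times B\times T'$. Here $B\times B$ acts as in Example \ref{ex:P3}, and $(t_1,t_2)\in T'$ acts on $Y$ and multiplies the first column of $A_i$ by $t_i$. The diagonal copy of $\lambda$ grades the unipotent radical. Put
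\[L=\OO(8,8)\otimes L'\otimes\pi^*\OO(4,4),\]
an ample $\QQ$-line bundle. We pass to a power of it, and of $\chi$ below, without changing notation.

Write $b_i=\beta_ie_i$, with $e_i$ spanning $\pi_i(p)$, and let $a_i$ be the first row of $A_i$. Then
\[\Delta=\prod_{i=1,2}\beta_i^2\det(a_i,e_i)^6\]
is a section of $L\otimes L'^{-1}$, semi-invariant with character $\chi=(s_1s_2)^4(t_1t_2)^6$. Its non-vanishing set $X^*=\{\det A_1\det A_2\ne0\}$ is a principal $(B/\pm1)^2$-bundle over $Y$. Over $X^*$, the section $\Delta$ identifies $L_\chi$ equivariantly with $L'$.

Let $X^\circ\subseteq X^*$ be the preimage of $Y^\circ$. Multiplying the two invariant sections above by powers of $\Delta$ shows that $X^\circ$ is stable. We check that every other point has a $T$-unstable translate. If $\det A_i=0$, then some translate has $a_i=0$ or $b_i=0$. It is fixed by the diagonal subgroup of the $i$th factor $B$, with weight $\pm8\neq4$, so it is unstable.

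Suppose instead that the point lies in $X^*$ over $p\notin Y^\circ$. Choose $\nu$ in $T'$ with negative slope at $p$, and let $p_\infty$ be the limit. On a standard chart of $\PP^1$ containing $\pi_i(p_\infty)$, use the section $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$ of the $B/\pm1$-bundle. These sections are preserved by $T'$ up to diagonal elements of $B$. So $2\nu$ lifts to a one-parameter subgroup of $T$ along which a $(B\times B)$-translate of our point converges in $X^*$, with negative slope. Therefore
\[X^\circ=X^{s,H}_\chi=X^{ss,H}_\chi=\bigcap_{h\in H}hX^{ss,T}_\chi .\]

\emph{The unstable zero.} Let $\varphi$ be any smooth $Q$-invariant metric on $L$, and suppose that $\mu^H_\varphi\ne\chi$ on the compact invariant set $X\setminus X^\circ$. We derive a contradiction by the saddle point argument \cite{Rabinowitz}. Take $[v]\in X^*$ over a point $p$ in the orbit of $w_0$. Let $S_H\subseteq H$ be the subgroup where $s_1,s_2,t_1,t_2$ are real and positive, and let $\ell=(\log t_1,\log t_2):S_H\to\RR^2$.

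Fix a smooth metric $\varphi'$ on $L'$, and measure $\Delta$ using $\varphi$ and $\varphi'$. The Kempf--Ness function on $S_H$ is
\[\Psi(g)=\varphi(gv)-\log\chi(g)=f(\ell(g))-\log|\Delta|(g[v]),\]
where $f(\ell)=\varphi'(e^\ell v')$ for a suitable vector $v'$ over $p$. Since all horizontal derivatives of $F'$ at $w_0$ are negative, $f\to-\infty$ at infinity. Since $|\Delta|$ is bounded above, $\Psi\ge c_0$ on $\ell^{-1}(0)$ for some constant $c_0$.

The Gram--Schmidt process gives a continuous section $\gamma:\RR^2\to S_H$ of $\ell$ such that both matrices of each point of $\gamma(\RR^2)[v]$ are proportional to unitary matrices. These points lie in a compact subset of $X^*$, so $\Psi\circ\gamma\to-\infty$ at infinity. Choose a disc in $\RR^2$, centred at $0$, on whose boundary $\Psi\circ\gamma<c_0$.

As $\lieh=\lieq\oplus\Lie S_H$, our assumption bounds the gradient of $\Psi$ above and away from zero, for a right-invariant metric on $S_H$. The downward gradient flow is therefore complete. In finite time it pushes the image of the disc under $\gamma$ into $\{\Psi<c_0\}$, and it keeps the boundary in that set throughout. But $\ell$ does not vanish on $\{\Psi<c_0\}$, and the boundary has winding number one about $0\in\RR^2$. This contradiction proves Theorem \ref{thm:C}. \qed

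\end{document}
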